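\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rb}{\overset{\mathrm{rb}}{\to}}
\newcommand{\nrb}{\overset{\mathrm{rb}}{\nrightarrow}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case #1. }\ignorespaces}

\begin{document}

\begin{center}
{\Large\textbf{Anti-Ramsey thresholds for strictly $2$-balanced graphs}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small\textbf{Abstract.}
For graphs $G$ and $H$, the notation $G\rb H$ means that each proper edge-colouring of $G$ has a rainbow copy of $H$. We prove that the threshold for $G(n,p)\rb H$ is $n^{-1/m_2(H)}$ for all but finitely many strictly $2$-balanced graphs $H$, apart from those with exactly $2v(H)-4$ edges and a vertex cover of size $O(\sqrt{v(H)})$. The latter class contains infinitely many exceptions, including $K_{2,t}$, whose threshold we find for all $t\ge 48$. We also show that the threshold is $n^{-1/m_2(H)}$ whenever $m_2(H)\ge 6$; this was known for $m_2(H)\ge 19$.
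\end{quote}

\medskip\noindent\textbf{An anti-Ramsey property}.
An edge-coloured graph is \emph{rainbow} if no colour is repeated. Given graphs $G$ and $H$, let $G\rb H$ denote the statement that every proper colouring of $E(G)$ yields a rainbow copy of $H$. R\"odl and Tuza~\cite{RT} were the first to study this property in the binomial random graph $G(n,p)$, in order to answer a question of Spencer on rainbow cycles in graphs of large girth.

\medskip\noindent\textbf{Thresholds}.
The property is monotone, so it has a \emph{threshold} $p_H=p_H(n)$ (see~\cite{BT}): the probability that $G(n,p)\rb H$ tends to $0$ if $p\ll p_H$ and to $1$ if $p\gg p_H$. The threshold is \emph{semi-sharp} if there are constants $c,C>0$ such that these limits hold already for $p\le cp_H$ and $p\ge Cp_H$. As usual, let
\[
m(G)=\max_{\substack{J\subseteq G\\ v(J)\ge 1}}\frac{e(J)}{v(J)}
\qquad\text{and}\qquad
m_2(G)=\max_{\substack{J\subseteq G\\ v(J)\ge 3}}\frac{e(J)-1}{v(J)-2}.
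\]
A graph $G$ is \emph{strictly $2$-balanced} if the second maximum is attained only by $J=G$. Kohayakawa, Konstadinidis and Mota proved a general upper bound.

\begin{theorem}[\cite{KKM14}]\label{t:one}
For every graph $H$ containing a cycle there is a constant $C$ such that $\bbp[G(n,p)\rb H]\to 1$ whenever $p\ge Cn^{-1/m_2(H)}$.
\end{theorem}

Barros, Cavalar, Mota and Parczyk~\cite[Problem~8]{BCMP} asked for which graphs this bound is the threshold. Behague, Hancock, Hyde, Letzter and Morrison~\cite[Question~1.5]{BHHLM} asked the same about semi-sharp thresholds. The bound is tight for cycles and cliques with at least five vertices~\cite{NPSS,BCMP,KMPS}. It is also tight for strictly $2$-balanced graphs of minimum degree $\delta$ with $1<m_2(H)<\delta(\delta+1)/(2\delta+1)$, as shown in~\cite{BHHLM}. The strongest general result is due to Kuperwasser~\cite{Kup}, who obtained a semi-sharp threshold at $n^{-1/m_2(H)}$ whenever $m_2(H)\ge 19$.

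Call $H$ \emph{exceptional} if $p_H\ll n^{-1/m_2(H)}$. The triangle is exceptional, and so are $C_4$~\cite{BCMP} and $K_4$~\cite{KMPS}. Infinite families of exceptional graphs are given in~\cite{KKM18,AMMMMM}, but their members are not strictly $2$-balanced.

\medskip\noindent\textbf{Contribution}.
We answer both questions for strictly $2$-balanced graphs, up to a finite set and one narrow class. A \emph{core} of $H$ is a strictly $2$-balanced subgraph $F$ with $m_2(F)=m_2(H)$; every graph containing a cycle has one. Let $\tau(F)$ be the least size of a set of vertices meeting all edges of $F$.

\begin{theorem}\label{t:main}
There is an absolute constant $L$ with the following property. Let $H$ be a graph containing a cycle and let $F$ be a core of $H$. If
\begin{enumerate}[label=(\roman*),nosep]
\item $m_2(H)\ge 6$, or
\item $v(F)\ge L$ and $e(F)\ne 2v(F)-4$, or
\item $\tau(F)\ge L\sqrt{v(F)}$,
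\end{enumerate}
then $n^{-1/m_2(H)}$ is a semi-sharp threshold for $G(n,p)\rb H$.
\end{theorem}

The next theorem shows that the condition on $e(F)$ in (ii) is needed and that the square root in (iii) is best possible. Let $S_t$ consist of a triangle and $t$ independent vertices, each joined to the whole triangle.

\begin{theorem}\label{t:exceptions}
The following graphs are strictly $2$-balanced and exceptional:
\begin{enumerate}[label=(\alph*),nosep]
\item $K_{2,t}$, for every $t\ge 2$;
\item $S_t$, for $1\le t\le 5$;
\item infinitely many graphs $H$ with $e(H)=2v(H)-4$ and $\tau(H)\ge\sqrt{v(H)}/40$.
\end{enumerate}
Moreover, $p_{K_{2,t}}=n^{-3t/(6t-4)}$ for every $t\ge 48$.
\end{theorem}

The last assertion addresses another problem from~\cite{BCMP}, that of finding the threshold for a large family of exceptional graphs. Together, the two theorems identify, up to a finite set, the $2$-densities at which exceptions occur.

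\begin{corollary}\label{c:densities}
The values taken by $m_2(H)$ on exceptional graphs $H$ containing a cycle are the numbers $2-1/t$, for integers $t\ge 2$, and finitely many others.
\end{corollary}

By Theorem~\ref{t:one}, only the $0$-statement of Theorem~\ref{t:main} needs proof. We follow the approach taken by Barros, Cavalar, Kohayakawa and Naia~\cite{BCKN} for orientation Ramsey thresholds. They pass to host graphs whose maximum density is bounded by $m_2(H)$. They then use degeneracy and \emph{construction sequences}, a tool from~\cite{BCMP} in which the host is built one copy of $H$ at a time and the density bound limits the steps that can occur. In our setting the first stage is the following result, which rests on the framework of Nenadov, Person, \v{S}kori\'c and Steger~\cite{NPSS}.

\begin{theorem}[{\cite[Theorem~1.6]{BHHLM}}]\label{t:reduction}
Let $H$ be a strictly $2$-balanced graph with at least five edges and $m_2(H)>1$. Suppose that $G\nrb H$ for every graph $G$ with $m(G)\le m_2(H)$. Then there is $c>0$ such that $\bbp[G(n,p)\rb H]\to 0$ whenever $p\le cn^{-1/m_2(H)}$.
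\end{theorem}

For cycles, the possible steps of a construction sequence can be listed, as in~\cite{BCKN,BCMP}. For general $H$ we instead measure each step against an integer close to $m_2(H)$. This deals with $2$-densities just above or just below an integer (Sections~\ref{s:above} and~\ref{s:below}). The other $2$-densities are handled by a sharper form of Kuperwasser's degeneracy argument (Section~\ref{s:degeneracy}). Theorem~\ref{t:exceptions} is proved in Section~\ref{s:exceptions}, and Theorem~\ref{t:main} in Section~\ref{s:main}.

\medskip\noindent\textbf{Remark.}
Forests behave differently and are studied in~\cite{CKMM}. For colourings in which a colour may appear more than once at a vertex, see~\cite{NPSS,BHHLM}.

\section{Auxiliary definitions and results}\label{s:tools}

All colourings are colourings of edges. To colour edge-disjoint subgraphs \emph{separately} is to colour them properly with disjoint sets of colours, and to give each remaining edge a colour of its own. The result is a proper colouring. We often use Vizing's theorem, that $\Delta(G)+1$ colours suffice to colour $G$ properly. A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbours.

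For a real number $x$ and a graph $J$, put
\[
\rho_x(J)=x\,v(J)-e(J).
\]
Thus $m(G)\le x$ if and only if $\rho_x(J)\ge 0$ for all $J\subseteq G$. For any graphs $J$ and $J'$,
\begin{equation}\label{e:modular}
\rho_x(J)-\rho_x(J\cup J')=\rho_x(J\cap J')-\rho_x(J').
\end{equation}

\begin{lemma}\label{l:balanced}
Let $H$ be strictly $2$-balanced with $v(H)\ge 4$, and let $d=m_2(H)$.
\begin{enumerate}[label=(\alph*),nosep]
\item We have $\rho_d(H)=\rho_d(K_2)=2d-1$, and $\rho_d(F)>2d-1$ if $F\subsetneq H$ and $v(F)\ge 3$.
\item We have $\delta(H)>d$.
\item If a copy $H'$ of $H$ shares an edge with a graph $J$, then $\rho_d(J\cup H')\le\rho_d(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates the definition. Taking $F=H-u$ for a vertex $u$ gives (b). Part (c) follows from (a) and~\eqref{e:modular}.
\end{proof}

We use the terminology of~\cite{BCKN,BCMP}. Form a graph on the copies of $H$ in $G$ by joining two copies when they share an edge. The union of the copies in one of its connected components is an \emph{$H$-component} of $G$. Different $H$-components are edge-disjoint and can be coloured separately. Hence, if $G\rb H$, then $C\rb H$ for some $H$-component $C$. Every $H$-component $C$ has a \emph{construction sequence}
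\[
G_0\subsetneq G_1\subsetneq\dots\subsetneq G_T=C,
\]
where $G_0$ is a single edge and $G_i=G_{i-1}\cup H_i$ for a copy $H_i$ of $H$ sharing an edge with $G_{i-1}$.

The next lemma is a standard consequence of the max-flow min-cut theorem. Its second assertion is due to Hakimi~\cite{Hak}.

\begin{lemma}\label{l:hakimi}
If $m(G)\le x$, then there are numbers $f(u,w)\ge 0$, indexed by the ordered pairs of adjacent vertices, such that $f(u,w)+f(w,u)=1$ for each edge $uw$ and $\sum_w f(u,w)\le x$ for each vertex $u$. If $x$ is an integer, then $G$ has an orientation with all outdegrees at most $x$.
\end{lemma}

In an oriented graph, the \emph{outstar} of a vertex is the star formed by the edges leaving it. Let $g_2=3$, and let $g_\ell=2\ell+1$ for $\ell\ge 3$. An \emph{$\ell$-group} is a set of at most $g_\ell$ vertices which all have the same set of $\ell$ outneighbours and no other outneighbours.

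\begin{lemma}\label{l:groups}
Let $\ell\ge 2$. Given an orientation of $G$ and a family of disjoint $\ell$-groups, there is a proper colouring of $G$ in which no rainbow subgraph contains the outstars of two vertices from the same group.
\end{lemma}

\begin{proof}
Let $X$ be a group with outneighbourhood $Y$. Identify $X$ with a subset of $\mathbb{Z}_{g_\ell}$. Identify $Y$ with $\{0,1\}$ if $\ell=2$, and with $\{0,1,\dots,\ell-2,\ell\}$ otherwise. For $x\in X$ and $y\in Y$, give $xy$ the colour $x+y\in\mathbb{Z}_{g_\ell}$. This colouring is proper. Since $Y-Y=\mathbb{Z}_{g_\ell}$, the outstars of any two vertices of $X$ have a colour in common. Outstars of distinct vertices are edge-disjoint, so the groups can be coloured separately.
\end{proof}

\section{Exceptional graphs}\label{s:exceptions}

In this section we prove Theorem~\ref{t:exceptions}. A fixed graph $G$ appears in $G(n,p)$ with high probability when $p\gg n^{-1/m(G)}$ (see~\cite{JLR}). Hence $G\rb H$ implies $p_H=O(n^{-1/m(G)})$, and $H$ is exceptional if in addition $m(G)<m_2(H)$.

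\begin{remark}\label{r:densities}
Let $J$ have $v\ge 4$ vertices. If $J$ is bipartite and $2$-degenerate with $2v-4$ edges, then $m(J)=2-4/v$ and $m_2(J)=2-1/(v-2)$. If $J$ is $3$-degenerate with $3v-6$ edges, then $m(J)=3-6/v$ and $m_2(J)=3-1/(v-2)$. In both cases $J$ is strictly $2$-balanced.
\end{remark}

\begin{proof}
A subgraph with $u\ge 3$ vertices has at most $2u-4$ edges in the first case, and at most $3u-6$ in the second. The resulting bounds on both densities are strictly increasing in $u$.
\end{proof}

In $K_{2,t}$ and $S_t$, we call the $t$ independent vertices \emph{leaves} and the other vertices \emph{hubs}. In a proper colouring, two leaves \emph{clash} if some colour appears on an edge from each of them to the hubs. The greedy argument below extends the examples for $C_4$ and $K_4$ in~\cite{BCMP,KMPS}. The analogue for books is in~\cite{AMMMMM}.

\begin{proposition}\label{p:greedy}
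For every $t\ge 1$ we have $K_{2,3t-2}\rb K_{2,t}$ and $S_{7t-3}\rb S_t$.
\end{proposition}

\begin{proof}
Each leaf of $K_{2,3t-2}$ clashes with at most two others, so we can greedily choose $t$ leaves with no clash. In $S_{7t-3}$ the triangle of hubs is rainbow, and each of its colours appears at no more than one leaf. Discard these leaves. At least $7t-6$ leaves remain and each clashes with at most six others, so again we can choose $t$ with no clash.
\end{proof}

\begin{proposition}\label{p:sqrt}
Let $j\ge 1$ and $t=1440j^2$. Form $H$ from $K_{2,t}$ by choosing $j$ disjoint pairs of leaves and adding a new common neighbour for each pair. Then $H$ is exceptional.
\end{proposition}

\begin{proof}
Fix a set $S$ of $24j$ leaves in $K_{2,3t+6j}$. Form $G$ by adding, for each pair in $S$, five new common neighbours, which we call its \emph{connectors}. Then
\[
v(G)=2+3t+6j+5\binom{24j}{2}<4t<4(v(H)-2),
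\]
so $m(G)<m_2(H)$ by Remark~\ref{r:densities}. It remains to show that $G\rb H$.

Colour $G$ properly. A \emph{gadget} consists of the six edges joining a pair in $S$ to the hubs and to one of its connectors. Suppose we have $i<j$ gadgets, on disjoint pairs, whose union is rainbow. Call their $6i$ colours \emph{used}, and call a leaf \emph{free} if neither of its edges to the hubs has a used colour. At most $12i$ leaves are not free, so $S$ contains $f\ge 12i+24$ free leaves.

A leaf $x$ \emph{spoils} a pair $\{x,y\}\subseteq S$ if $x$ clashes with $y$, or if an edge from $x$ to a connector of this pair has a used colour. Each leaf spoils at most $6i+2$ pairs. As $\binom f2>f(6i+2)$, some pair $\{x,y\}\subseteq S$ of free leaves is not spoilt. For at most two of its connectors $z$, the colour of $xz$ appears between $y$ and a hub; the same holds with $x$ and $y$ exchanged. A remaining connector gives one more gadget, and the union is still rainbow.

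Once we have $j$ gadgets, at least $3(t-2j)$ leaves are free. Among them are $t-2j$ leaves with no clash, and these complete a rainbow copy of $H$.
\end{proof}

We now show that $K_{2,3t-2}$ is a sparsest host for $K_{2,t}$ when $t$ is large.

\begin{proposition}\label{p:K2t}
If $t\ge 48$ and $m(G)<2-4/(3t)$, then $G\nrb K_{2,t}$.
\end{proposition}

\begin{proof}
Let $H=K_{2,t}$ and $x=2-4/(3t)$. We may assume that $G$ is an $H$-component. If $G=K_{2,N}$ for some $N$, then $N\le 3t-3$. In this case orient all edges towards the hubs, split the leaves into at most $t-1$ groups, and apply Lemma~\ref{l:groups} with $\ell=2$.

Otherwise, orient $G$ with outdegrees at most $2$. For each pair $Y$ of vertices, split the vertices with outneighbourhood $Y$ into as few $2$-groups as possible. Colour $G$ as in Lemma~\ref{l:groups}, and suppose there is a rainbow copy of $H$, with hubs $a$ and $b$. Let $J\simeq K_{2,N}$ be formed by $a$, $b$ and all their common neighbours. At most four leaves of the rainbow copy receive an edge from $a$ or $b$. The others have outneighbourhood $\{a,b\}$ and lie in distinct groups. Hence
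\begin{equation}\label{e:leaves}
t\le 4+\lceil N/3\rceil\le 4+(N+2)/3.
\end{equation}

Since $G\ne J$, some copy $H'\not\subseteq J$ of $H$ shares an edge with $J$. Let $F=H'\cap J$. We claim that
\[
\rho_x(F)-\rho_x(H)=\rho_2(F)-4+\frac{4}{3t}\bigl(t+2-v(F)\bigr)\ge\frac13 .
\]
Equality holds if $v(F)=2$. If $v(F)\ge 3$, then $\rho_2(F)\ge 4$, so the claim is clear unless $\rho_2(F)=4$ and $v(F)\ge 5$. But then $F\simeq K_{2,i}$ with $i\ge 3$, so $H'$ has hubs $a$ and $b$, contradicting $H'\not\subseteq J$.

By~\eqref{e:modular} we have $0<\rho_x(J\cup H')\le 4-4(N+2)/(3t)-1/3$, that is, $N+2<11t/4$. Now~\eqref{e:leaves} gives $t<48$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exceptions}]
By Remark~\ref{r:densities}, the graphs $K_{2,t}$ (for $t\ge2$), the graphs $S_t$ and the graphs of Proposition~\ref{p:sqrt} are strictly $2$-balanced. Parts (a) and (b) follow from Proposition~\ref{p:greedy}, because
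\[
m(K_{2,3t-2})=2-\frac4{3t}<2-\frac1t
\qquad\text{and}\qquad
m(S_{7t-3})=3-\frac6{7t}<3-\frac1{t+1},
\]
the latter for $t\le 5$. The graph $H$ of Proposition~\ref{p:sqrt} has $\tau(H)\ge j$ and $v(H)\le 1600j^2$, which gives (c).

Finally, let $t\ge 48$, $H=K_{2,t}$, $d=m_2(H)$ and $x=2-4/(3t)=d-1/(3t)$. We have seen that $p_H=O(n^{-1/x})$, so suppose $p\ll n^{-1/x}$. By Markov's inequality, with high probability every subgraph $J$ of $G(n,p)$ with $1\le v(J)\le 9t^2+2$ has $\rho_x(J)>0$. Assume this holds, and consider a construction sequence of an $H$-component.

A step which adds no vertex lowers $\rho_x$ by at least $1$. By Lemma~\ref{l:balanced}(c), any other step lowers it by at least $d-x=1/(3t)$. Each step adds at most $t$ vertices and $\rho_x(G_0)<3$, so there are fewer than $9t$ steps. Thus every $H$-component has at most $9t^2+2$ vertices, and therefore has maximum density below $x$. Proposition~\ref{p:K2t} now gives $G(n,p)\nrb H$.
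\end{proof}

\section{Host graphs with low maximum density}\label{s:hosts}

Throughout this section, $H$ is strictly $2$-balanced with $v(H)\ge 4$ and $d=m_2(H)>1$. An \emph{obstruction} is a graph $G$ with $m(G)\le d$ and $G\rb H$. Put
\[
r=v(H)-2,\qquad k=\lfloor d\rfloor,\qquad \ell=k+1,
\]
and define integers $q\ge 0$ and $s\ge 1$ by
\begin{equation}\label{e:qs}
e(H)-1=dr=kr+q=\ell r-s .
\end{equation}
Then $q+s=r$, and $\delta(H)\ge\ell$ by Lemma~\ref{l:balanced}(b). We derive several restrictions on $H$ from the existence of an obstruction.

\subsection{Degeneracy}\label{s:degeneracy}

Kuperwasser~\cite{Kup} splits the host into a degenerate graph and a graph of small maximum degree, and colours the latter with few colours. His splitting is in the spirit of the Nine Dragon Tree theorem and its version for pseudoforests~\cite{FLSY}. The next lemma removes a term of order $x\log x$ from his bound on the degree.

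\begin{lemma}\label{l:split}
Let $x\ge 1$, $j=\lfloor x\rfloor$ and $\theta=j+1-x$. If $m(G)\le x$, then $G$ has a subgraph $B$ such that $\Delta(B)\le\lceil x/\theta\rceil$ and $G-E(B)$ is $j$-degenerate.
\end{lemma}

\begin{proof}
Take $f$ as in Lemma~\ref{l:hakimi}; sums involving $f$ run over neighbours. Every non-empty $U\subseteq V(G)$ contains a vertex $u$ with $\sum_{w\in U}f(u,w)\ge\deg_{G[U]}(u)/2$, since both sides sum to $e(G[U])$ over $u\in U$. By repeatedly placing such a vertex last, we order $V(G)$ so that $\sum_{w<u}f(u,w)\ge a(u)/2$ for every $u$, where $a(u)$ is the number of earlier neighbours of $u$. Consequently
\begin{equation}\label{e:order}
a(u)\le 2x\qquad\text{and}\qquad\sum_{w>u}f(u,w)\le x-a(u)/2 .
\end{equation}

Let $a^*(u)=\max\{a(u)-j,0\}$. For each edge $wu$ with $w<u$, set $b(wu)=\min\{1,f(w,u)/\theta\}$. We claim that $\sum_{w<u}b(wu)\ge a^*(u)$. Let $i$ be the number of terms equal to $1$. We may assume that $h=a(u)-j-i\ge 1$. The other terms sum to
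\[
\frac1\theta\sum\bigl(1-f(u,w)\bigr)\ge\frac{a(u)-i-x}{\theta}=\frac{h-1+\theta}{\theta}\ge h,
\]
as $0<\theta\le 1$. This proves the claim. Decrease the weights $b$ until equality holds for every $u$.

Now each vertex $u$ sends exactly $a^*(u)$ units to earlier neighbours, with at most one unit along each edge. By~\eqref{e:order}, it receives at most $(x-a(u)/2)/\theta$ units from later neighbours. By the integrality theorem for flows, there is a subgraph $B$ in which each $u$ has exactly $a^*(u)$ earlier neighbours and at most $\lceil(x-a(u)/2)/\theta\rceil$ later ones. The graph $G-E(B)$ is then $j$-degenerate.

To bound $\Delta(B)$ it suffices to check that $a^*(u)\le a(u)/(2\theta)$. If $a(u)\le 2j$, then $a^*(u)\le a(u)/2$. Otherwise~\eqref{e:order} gives $x\ge j+1/2$, so $\theta\le 1/2$ and $a(u)/(2\theta)\ge a(u)$.
\end{proof}

\begin{proposition}\label{p:degeneracy}
If there is an obstruction, then
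\[
q+\binom{k-1}{2}\le \ell+\Bigl\lceil\frac{\ell q}{s}\Bigr\rceil
\qquad\text{and}\qquad
\binom k2-s\le \ell+1 .
\]
\end{proposition}

\begin{proof}
Let $G$ be an obstruction and let $j\in\{k,\ell\}$. Suppose that $G-E(B)$ is $j$-degenerate. Since $v(H)>j$, a $j$-degenerate graph on $v(H)$ vertices has at most
\[
jv(H)-\binom{j+1}2=jr+1-\binom{j-1}2
\]
edges. Colour $B$ properly with $\Delta(B)+1$ colours, and give every other edge its own colour. A rainbow copy of $H$ has at most $\Delta(B)+1$ edges in $B$, so
\[
e(H)-1-jr+\binom{j-1}{2}\le\Delta(B)+1 .
\]
Lemma~\ref{l:split} with $x=d$ has $j=k$ and $\theta=s/r$, and gives $\Delta(B)\le\lceil dr/s\rceil=k+\lceil \ell q/s\rceil$. With $x=\ell$ it has $j=\ell$ and $\theta=1$, and gives $\Delta(B)\le\ell$. Both inequalities now follow from~\eqref{e:qs}.
\end{proof}

\subsection{Densities just above an integer}\label{s:above}

For fixed $k$, the next result deals with bounded $q$, and in particular with integral $d$. We use a large matching to find a long sequence of copies of $H$ in a minimal obstruction. Their union turns out to be too dense.

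\begin{proposition}\label{p:matching}
If there is an obstruction, then $s\le 2\ell(q+2k)$.
\end{proposition}

\begin{proof}
Let $G$ be an obstruction which is minimal under inclusion, and let $N=v(G)$. Every vertex of $G$ lies in a copy of $H$, so $\delta(G)\ge\ell$. Let $M$ be a maximal matching in $G$. The uncovered vertices are independent, so $\ell(N-2|M|)\le e(G)\le dN$. Thus
\begin{equation}\label{e:matching}
|M|\ge\frac{sN}{2\ell r}.
\end{equation}

For each non-empty $M'\subseteq M$, some copy of $H$ has exactly one edge in $M'$. Indeed, by minimality $G-M'$ has a proper colouring with no rainbow $H$. Extend it by giving all of $M'$ one new colour. There is now a rainbow copy of $H$, and it has exactly one edge in $M'$.

We can therefore choose copies $H_1,\dots,H_{|M|}$ of $H$ such that $H_i$ contains exactly one edge of $M$ outside $U_{i-1}=H_1\cup\dots\cup H_{i-1}$. Here $U_0$ has no vertices. Let $F_i=H_i\cap U_{i-1}$, which is a proper subgraph of $H_i$. By~\eqref{e:modular}, step $i$ lowers $\rho_k$ by the integer $\rho_k(F_i)-\rho_k(H)$. If $v(F_i)\ge 3$, this integer is at least $1$, because Lemma~\ref{l:balanced}(a) gives
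\[
\rho_k(F_i)-\rho_k(H)=\rho_d(F_i)-\rho_d(H)+(d-k)\bigl(v(H)-v(F_i)\bigr)>0 .
\]
If $v(F_i)\le 2$, it is at least $1-2k$, because $\rho_k(F_i)\ge 0$ and $\rho_k(H)=2k-1-q$. A step of the second kind adds at least $r$ vertices, so there are at most $N/r$ such steps. Writing $U=U_{|M|}$, we obtain
\[
|M|-\frac{2kN}{r}\le-\rho_k(U)\le(d-k)v(U)\le\frac{qN}{r}.
\]
The result follows from this and~\eqref{e:matching}.
\end{proof}

\subsection{Densities just below an integer}\label{s:below}

It remains to treat $s\le\ell$, a range which contains all the graphs of Theorem~\ref{t:exceptions}. We first show that a few vertices must meet almost all edges of $H$. For this we cut a construction sequence into pieces of size $O(r)$, in such a way that each copy of $H$ meets boundedly many pieces.

\begin{proposition}\label{p:cover}
Suppose that $s\le\ell$ and there is an obstruction. Then, for every integer $D\ge 1$, some set of at most $14\ell^2r/D$ vertices of $H$ meets all but at most $5\ell D$ edges of $H$.
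\end{proposition}

\begin{proof}
Let $G$ be an obstruction. We may assume that $G$ is an $H$-component, with construction sequence $G_0\subsetneq\dots\subsetneq G_T$. For $1\le i\le T$, consider the graphs $A$ with $G_{i-1}\subseteq A\subseteq G_i$ which minimise $\rho_\ell(A)$. By~\eqref{e:modular}, the union of two minimisers is a minimiser. Let $G_i'$ be the union of all of them, and put
\[
a_i=v(G_i')-v(G_{i-1})\ge 0,\qquad b_i=\rho_\ell(G_{i-1})-\rho_\ell(G_i')\ge 0 .
\]
As $G_i=G_i'\cup H_i$, Lemma~\ref{l:balanced}(c) gives
\[
b_i+\frac{s}{r}a_i=\rho_d(G_{i-1})-\rho_d(G_i')\le\rho_d(G_{i-1})-\rho_d(G_i).
\]
Since $\rho_d(G_0)=2d-1$ and $\rho_d(G)\ge 0$, it follows that
\begin{equation}\label{e:budget}
\sum_{i=1}^T\Bigl(b_i+\frac sr a_i\Bigr)\le 2d-1<2\ell-1 .
\end{equation}

Let $E_i=E(G_i)\setminus E(G_i')$ for $1\le i\le T$, and let $E_0$ consist of all other edges of $G$. We call $E_0,\dots,E_T$ the \emph{pieces}. For $i\ge1$ we have $|E_i|\le e(H)-1\le\ell r$. By~\eqref{e:budget},
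\[
|E_0|=1+\sum_{i=1}^T(\ell a_i+b_i)\le 1+\ell r(2\ell-1)\le 2\ell^2r .
\]

\begin{claim}\label{cl:pieces}
Every copy $H'$ of $H$ in $G$ has edges in at most $5\ell$ pieces.
\end{claim}

\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\diamond$}
For $1\le i\le T$, let $A_i=G_{i-1}\cup(H'\cap G_i)$. By~\eqref{e:modular},
\[
\rho_\ell(H'\cap G_i)-\rho_\ell(H'\cap G_{i-1})=\rho_\ell(A_i)-\rho_\ell(G_{i-1})\ge-b_i .
\]
If $H'$ has an edge in $E_i$, then $A_i\not\subseteq G_i'$, so $A_i$ is not a minimiser. As $\rho_\ell$ takes integer values, the bound then improves to $1-b_i$. Sum over $i$, and note that $\rho_\ell(H'\cap G_0)\ge 0$. We find that the number of such indices $i$ is at most
\[
\rho_\ell(H)+\sum_{i=1}^Tb_i<(2\ell-1+s)+(2\ell-1)\le 5\ell-2 .
\]
The piece $E_0$ adds at most one to this count.
\end{proof}

Call a vertex \emph{heavy} for a piece if it lies in at least $D$ edges of that piece. Call an edge \emph{light} if neither of its ends is heavy for the piece containing it. The light edges of a piece form a graph of maximum degree less than $D$. Colour these graphs separately, with $D$ colours each, and let $H'$ be a rainbow copy of $H$.

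By Claim~\ref{cl:pieces}, $H'$ has at most $5\ell D$ light edges. The pieces met by $H'$ have at most $2\ell^2r+5\ell\cdot\ell r=7\ell^2r$ edges in total, so at most $14\ell^2r/D$ vertices are heavy for one of them. These vertices meet every edge of $H'$ which is not light.
\end{proof}

We next show that a large graph with this structure has no obstruction, unless $\ell=2$ and $s=1$.

\begin{proposition}\label{p:twins}
Suppose that $(\ell,s)\ne(2,1)$ and there is an obstruction. If a set of $z$ vertices of $H$ meets all but $y$ edges of $H$, then
\[
\frac{r}{2\ell}<2y+(\ell+1)z+2\ell z^{\ell}.
\]
\end{proposition}

\begin{proof}
Orient an obstruction $G$ so that all outdegrees are at most $\ell$. For each set $Y$ of $\ell$ vertices, split the vertices with outneighbourhood $Y$ into $\ell$-groups of size exactly $g_\ell$, leaving over at most $g_\ell-1\le 2\ell$ of them. Colour $G$ as in Lemma~\ref{l:groups}. Let $H'$ be a rainbow copy of $H$, and let $Z\subseteq V(H')$ correspond to the given set of $z$ vertices.

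Let $X$ be the set of vertices in $V(H')\setminus Z$ which have all their $H'$-neighbours in $Z$ and have no inneighbour in $Z$. Then $|X|\ge v(H)-z-2y-\ell z$. Since $\delta(H)\ge\ell$, each vertex of $X$ has exactly $\ell$ outneighbours, all in $Z$, and its outstar lies in $H'$. Hence the number $N$ of vertices of $X$ which belong to groups satisfies
\begin{equation}\label{e:grouped}
N\ge r-2y-(\ell+1)z-2\ell z^\ell .
\end{equation}

These $N$ vertices lie in distinct groups. The other $(g_\ell-1)N$ members of those groups have all their outneighbours in $Z$, but their outstars are not contained in $H'$. Add these outstars to $H'$ one at a time. Each adds either one vertex and $\ell$ edges, or no vertex and at least one edge. In both cases $\rho_d$ drops by at least $\ell-d=s/r$. Since $m(G)\le d$, we get
\[
\frac sr(g_\ell-1)N\le\rho_d(H)<2\ell-1 .
\]
As $(\ell,s)\ne(2,1)$, we have $s(g_\ell-1)\ge 2\ell$. Therefore $N<r-r/(2\ell)$, and the result follows from~\eqref{e:grouped}.
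\end{proof}

\section{Proof of the main theorem (Theorem~\ref{t:main})}\label{s:main}

A colouring with no rainbow $F$ has no rainbow $H$, so by Theorem~\ref{t:one} it suffices to prove the $0$-statement for $H=F$. For $L\ge5$, each of (i)--(iii) implies that $H$ has at least five edges. By Theorem~\ref{t:reduction}, we need only show that there is no obstruction. Suppose there is one. With the notation of Section~\ref{s:hosts}, we show that (i)--(iii) all fail if $L$ is large enough.

If $s\ge\ell$, the first inequality of Proposition~\ref{p:degeneracy} gives $\binom{k-1}2\le k+1$. If $s\le k$, the second gives $\binom k2\le 2k+2$. Both are false for $k\ge 6$. Hence $k\le 5$ and $\ell\le6$, and (i) fails. Since $\tau(H)\le v(H)$, each of (ii) and (iii) requires $v(H)\ge L$. So an absolute bound on $r$ rules out both.

\case{1} $s>\ell$.

Here $\lceil\ell q/s\rceil\le\lceil \ell q/(\ell+1)\rceil=q-\lfloor q/(\ell+1)\rfloor$. Proposition~\ref{p:degeneracy} gives $\lfloor q/(\ell+1)\rfloor\le\ell$, so $q\le 48$. Proposition~\ref{p:matching} then gives $s\le 12\cdot 58=696$. Thus $r=q+s\le 744$.

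\case{2} $s\le\ell$ and $(\ell,s)\ne(2,1)$.

We may assume that $r\ge 40\ell^2$. Apply Proposition~\ref{p:cover} with $D=\lfloor r/(40\ell^2)\rfloor\ge r/(80\ell^2)$. It yields $z\le 1120\ell^4$ vertices which meet all but $y\le r/(8\ell)$ edges of $H$. By Proposition~\ref{p:twins},
\[
\frac r{4\ell}<(\ell+1)z+2\ell z^\ell .
\]
Since $\ell\le 6$, this bounds $r$ by an absolute constant.

\case{3} $(\ell,s)=(2,1)$.

By~\eqref{e:qs} we have $e(H)=2r=2v(H)-4$, so (ii) fails. Apply Proposition~\ref{p:cover} with $D=\lceil\sqrt r\,\rceil$, and add to the resulting set one end of each edge that it misses. This shows that $\tau(H)\le 56\sqrt r+10\lceil\sqrt r\,\rceil\le 76\sqrt r$, so (iii) fails for $L\ge 76$.\hfill\qedsymbol

\begin{proof}[Proof of Corollary~\ref{c:densities}]
Let $F$ be a core of an exceptional graph $H$ containing a cycle. By Theorem~\ref{t:main}, either $v(F)<L$ or $e(F)=2v(F)-4$. The first case allows only finitely many values of $m_2(H)$. In the second, $m_2(H)=2-1/(v(F)-2)$. Conversely, $K_{2,t}$ is exceptional and has $m_2(K_{2,t})=2-1/t$ for every $t\ge 2$.
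\end{proof}

\section{Concluding remarks}

Theorem~\ref{t:main} falls short of a complete list of exceptional graphs in three ways. First, we have not determined the exceptions with fewer than $L$ vertices; the constant $L$ is effective, but Case~2 makes it very large. Second, we have no exact criterion for graphs with $2v-4$ edges and a vertex cover of size $O(\sqrt v)$. Third, the theorem says nothing about a graph all of whose cores are of these two kinds, such as the graphs with triangle cores in~\cite{KKM18,AMMMMM}.

The constant $6$ in Theorem~\ref{t:main}(i) cannot be lowered to $20/7$. Indeed, $S_{39}\rb S_6$ and $m(S_{39})=m_2(S_6)=20/7$. For every $c>0$, the graph $G(n,cn^{-7/20})$ contains $S_{39}$ with probability bounded away from zero (see~\cite{JLR}). So $n^{-1/m_2(S_6)}$ is not a semi-sharp threshold for $S_6$. We know of no denser example, and it would be interesting to decide whether $m_2(H)>20/7$ suffices.

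{\footnotesize
\begin{thebibliography}{99}

\bibitem{AMMMMM} P.~Ara\'ujo, T.~Martins, L.~Mattos, W.~Mendon\c{c}a, L.~Moreira and G.~O.~Mota, \emph{On the anti-Ramsey threshold for non-balanced graphs}, Electron. J. Combin. \textbf{31} (2024), P1.70.

\bibitem{BCKN} G.~F.~Barros, B.~P.~Cavalar, Y.~Kohayakawa and T.~Naia, \emph{Orientation Ramsey thresholds for cycles and cliques}, arXiv:2012.08632.

\bibitem{BCMP} G.~F.~Barros, B.~P.~Cavalar, G.~O.~Mota and O.~Parczyk, \emph{Anti-Ramsey threshold of cycles}, Discrete Appl. Math. (2022); arXiv:2006.02079.

\bibitem{BHHLM} N.~Behague, R.~Hancock, J.~Hyde, S.~Letzter and N.~Morrison, \emph{Thresholds for constrained Ramsey and anti-Ramsey problems}, arXiv:2401.06881.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, \emph{Threshold functions}, Combinatorica \textbf{7} (1987), 35--38.

\bibitem{CKMM} M.~Collares, Y.~Kohayakawa, C.~G.~Moreira and G.~O.~Mota, \emph{The threshold for the constrained Ramsey property}, arXiv:2207.05201.

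\bibitem{FLSY} G.~Fan, Y.~Li, N.~Song and D.~Yang, \emph{Decomposing a graph into pseudoforests with one having bounded degree}, J. Combin. Theory Ser. B \textbf{115} (2015), 72--95.

\bibitem{Hak} S.~L.~Hakimi, \emph{On the degrees of the vertices of a directed graph}, J. Franklin Inst. \textbf{279} (1965), 290--308.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley, New York, 2000.

\bibitem{KKM14} Y.~Kohayakawa, P.~B.~Konstadinidis and G.~O.~Mota, \emph{On an anti-Ramsey threshold for random graphs}, European J. Combin. \textbf{40} (2014), 26--41.

\bibitem{KKM18} Y.~Kohayakawa, P.~B.~Konstadinidis and G.~O.~Mota, \emph{On an anti-Ramsey threshold for sparse graphs with one triangle}, J. Graph Theory \textbf{87} (2018), 176--187.

\bibitem{KMPS} Y.~Kohayakawa, G.~O.~Mota, O.~Parczyk and J.~Schnitzer, \emph{The anti-Ramsey threshold of complete graphs}, Discrete Math. \textbf{346} (2023), 113343.

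\bibitem{Kup} E.~Kuperwasser, \emph{On the anti-Ramsey threshold}, arXiv:2501.03439.

\bibitem{NPSS} R.~Nenadov, Y.~Person, N.~\v{S}kori\'c and A.~Steger, \emph{An algorithmic framework for obtaining lower bounds for random Ramsey problems}, J. Combin. Theory Ser. B \textbf{124} (2017), 1--38.

\bibitem{RT} V.~R\"odl and Zs.~Tuza, \emph{Rainbow subgraphs in properly edge-colored graphs}, Random Structures Algorithms \textbf{3} (1992), 175--182.

\end{thebibliography}

}

\end{document}
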